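\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\PS}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\def\dem{\noindent{\bf Proof. }}
\def\qed{\hfill$\square$\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}

\begin{document}
\title{\bf AFFINENESS OF ACYCLIC 3-FOLDS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
T. Fujita proved that a smooth complex surface with the rational homology of a
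point is affine, and J. Winkelmann showed that this fails in dimension four.
We give a partial answer in dimension three. A smooth quasi-affine 3-fold with
$b_3=b_5=0$ is affine if and only if the poles of its regular functions are
bounded by a nef real divisor at infinity. Hence a smooth $\Q$-acyclic 3-fold
is affine if an effective divisor whose support is the whole boundary has a
Zariski decomposition. We also deduce that every smooth $\Q$-acyclic 3-fold
with a non-trivial action of $\Gm$ is affine.\\
{\bf Key Words:} acyclic variety, quasi-affine variety, nef divisor, Zariski
decomposition.
\end{abstract}

\section{Introduction}

All varieties are irreducible, separated and defined over $\C$. Cohomology is
taken in the complex topology. A variety $X$ is {\bf $\Q$-acyclic} if
$H^i(X,\Q)=0$ for all $i>0$. Contractible varieties are examples.

\begin{definition}
A {\bf completion} of a smooth quasi-projective variety $X$ is a smooth
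projective variety $Y$ containing $X$ as an open subset, such that
$D=Y\setminus X$ is a divisor with simple normal crossings. A {\bf divisor at
infinity} is a real linear combination of the components $D_i$ of $D$.
\end{definition}

\begin{definition}
We say that $X$ has {\bf nef growth} if some completion carries an effective
nef divisor at infinity $P$ such that, for every $f\in\cO(X)$, there is $c>0$
with $\dv(f)+cP\ge0$.
\end{definition}

In other words, regular functions on $X$ have poles only along the support of
$P$. This support need not be all of $D$, and the coefficients of $P$ need not
be rational. Finite generation of $\cO(X)$ implies nef growth, but the converse
is false (see section 2).

Smooth $\Q$-acyclic surfaces are affine by Fujita (\cite{Fu}). A version for
$\A^1$-contractible surfaces over any field is given in \cite[prop. 3.13]{DMO}.
Winkelmann (\cite{Wi1}) found a smooth contractible 4-fold which is not affine,
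and A. Asok and B. Doran (\cite{AD}) constructed $\A^1$-contractible examples
in all dimensions $\ge4$. See \cite[7.1]{Za} and \cite{AO} for surveys. These
results leave the following

\medskip
\noindent{\bf Question:} {\sl Is every smooth contractible, or more generally
every smooth $\Q$-acyclic, 3-fold affine?}
\medskip

Fujita's proof builds an ample divisor on the boundary one component at a time,
an idea which also occurs in work of J. Goodman (\cite{Go}). We take the same
step on a 3-fold as follows. Let $P$ be a nef divisor at infinity whose support
misses some components of $D$. If $P$ is big on none of these, then its class
on them can be glued to the zero class on the other components. When
$b_3(X)=0$ the glued class extends to $Y$. Artin vanishing shows that the
extension is an exceptional divisor, and this contradicts the Hodge index
theorem. The result is a partial converse to the theorem of Andreotti and
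Frankel:

\begin{thm}\label{A}
Let $X$ be a smooth quasi-affine 3-fold with $b_3(X)=b_5(X)=0$. Then $X$ is
affine if and only if it has nef growth.
\end{thm}

Since smooth $\Q$-acyclic varieties are quasi-affine, this applies to the
question above.

\begin{thm}\label{B}
A smooth $\Q$-acyclic 3-fold $X$ is affine in each of the following cases:\\
(a) $X$ has nef growth.\\
(b) On some completion, an effective divisor with support $D$ has a Zariski
decomposition.\\
(c) $X$ admits a non-trivial algebraic action of $\Gm$.
\end{thm}

The following examples show that the Betti number and dimension hypotheses of
theorem \ref{A} are needed. All four are smooth, quasi-affine and of nef growth,
and none is affine:
\[
\begin{tabular}{|l|c|c|c|c|}\hline
$X$ & $\dim X$ & $b_3$ & $b_5$ & $\cO(X)$ finitely generated\\ \hline
$\A^3$ minus a point & 3 & 0 & 1 & yes\\ \hline
$\A^3$ minus a line & 3 & 1 & 0 & yes\\ \hline
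$\Gm$-bundle over Serre's surface & 3 & 1 & 0 & no\\ \hline
Winkelmann's example & 4 & 0 & 0 & yes\\ \hline
\end{tabular}
\]

We do {\bf not} answer the question in full, because we cannot prove that every
smooth $\Q$-acyclic 3-fold has nef growth. Theorem \ref{B} shows that this is
the only obstruction. In a counterexample, Zariski decomposition would have to
fail for every effective divisor with support $D$ on every completion. Failure
of Zariski decomposition on all birational models is known in dimension four
(\cite{Na}).

\section{Completions of quasi-affine 3-folds}

Let $X$ be a smooth quasi-affine 3-fold. Choose $f_1,\dots,f_N\in\cO(X)$ such
that $X$ is an open subset of $V=\Spec\C[f_1,\dots,f_N]\subset\A^N$. Let
$\overline V\subset\PS^N$ be the closure of $V$.

\begin{lemma}\label{adapted}
Every completion $Y_0$ of $X$ is dominated by a completion $Y$ with the
following properties:\\
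a) The inclusion $X\subset V$ extends to a morphism $\rho:Y\to\overline V$ with
$\rho^{-1}(X)=X$.\\
b) The pullback $L$ of the hyperplane at infinity is an effective, nef and big
divisor at infinity. Its coefficient along $D_i$ is
\[
\max(0,-\ord_{D_i}f_1,\dots,-\ord_{D_i}f_N).
\]
c) There is an ample divisor at infinity, not necessarily effective.
\end{lemma}

\dem By \cite[5.7.12]{RG}, some blow-up of $\overline V$ with centre disjoint
from $X$ dominates $Y_0$. By Hironaka's theorem, further such blow-ups give a
completion $Y$. Their composition $\rho$ is again the blow-up of an ideal which
is trivial on $X$ (\cite[5.1.4]{RG}). This gives a).

The functions $1,f_1,\dots,f_N$ generate $\cO_Y(L)$, which gives b).

The inverse image of the blown-up ideal is $\cO_Y(-F)$ for a divisor at infinity
$F$, and $-F$ is $\rho$-ample. So $mL-F$ is ample for $m\gg0$. \qed

We call such a completion {\bf adapted}. The inequality $\dv(f)+cP\ge0$ is
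preserved by pullback. So if $X$ has nef growth, we may take $P$ on an adapted
completion. Part b) then gives $\Supp L\subset\Supp P$.

\begin{cor}\label{fg}
If $\cO(X)$ is finitely generated, then $X$ has nef growth.
\end{cor}

\dem Let the $f_j$ generate $\cO(X)$ and take $P=L$. A polynomial $f$ of degree
$k$ in the $f_j$ satisfies $\dv(f)+kL\ge0$. \qed

\begin{lemma}\label{full}
If an adapted completion carries an effective nef divisor $P$ with
$\Supp P=D$, then $X$ is affine.
\end{lemma}

\dem Let $H$ be an ample divisor at infinity. For small $\varepsilon>0$, the
divisor $P+\varepsilon H$ is ample and has a positive coefficient along every
$D_i$. Both conditions are open, so they hold for a nearby rational divisor at
infinity. Thus $X$ is the complement of an effective ample divisor. \qed

\begin{lemma}\label{artin}
Let $Y$ be adapted, and let $\Theta\in H^2(Y,\R)$ restrict to zero in
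$H^2(\Supp L,\R)$. Then $\Theta$ is a real linear combination of classes of
components of $D$ which $\rho$ contracts to points of $V$.
\end{lemma}

\dem Put $W=\rho^{-1}(V)=Y\setminus\Supp L$. Then $\Theta$ comes from
$H^2_c(W,\R)\cong H_4(W,\R)$.

The map $\rho:W\to V$ is proper and birational. Therefore the constructible
sheaf $R^q\rho_*\R$ has support of dimension $\le3$ for $q=0$, of dimension
$\le1$ for $q=1,2$, and of dimension $\le0$ for $q=3,4$. Since $V$ is affine,
Artin's theorem (\cite[XIV, 3.1]{SGA}) gives $H^p(V,\mathcal F)=0$ for every
constructible sheaf $\mathcal F$ and $p>\dim\Supp\mathcal F$. So
$H^p(V,R^{4-p}\rho_*\R)=0$ for $p>0$. The Leray spectral sequence yields an
injection
\[
H^4(W,\R)\hookrightarrow\bigoplus_{v\in V}H^4(\rho^{-1}(v),\R).
\]
Dually, $H_4(W,\R)$ is spanned by the two-dimensional components of the fibres
of $\rho$. These lie in $D$, because $\rho$ is an isomorphism over $X$. \qed

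\noindent{\bf Examples:} By corollary \ref{fg}, a normal affine variety minus a
closed subset of codimension $\ge2$ has nef growth whenever it is smooth. (The
corollary and its proof hold in any dimension.) This covers the first, second
and fourth rows of the table.

The third row is an example of the kind studied by A. Neeman (\cite{Ne}). Let
$S$ be the ruled surface over an elliptic curve given by the non-split extension
of $\cO$ by $\cO$, and let $C$ be its section with $C^2=0$. Serre's surface
$U=S\setminus C$ has $\cO(U)=\C$ (\cite[VI.3.2]{Ha}). For an ample line bundle
$M$ on $S$, let $X$ be the complement of the zero section in $M^{-1}|_U$. It is
open in the affine cone over $S$, and it is homotopy equivalent to a circle
bundle over a real 2-torus. We have
\[
\cO(X)=\bigoplus_{k\in\Z}H^0(U,M^k).
\]
The terms with $k<0$ vanish, because $C$ is nef and $(kM+mC)\cdot C<0$. On the
$\PS^1$-bundle $p:Y\to S$ which completes $X$, no regular function therefore has
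a pole along the zero section. If $S_\infty$ is the section at infinity, the nef
divisor $P=S_\infty+p^*C$ shows that $X$ has nef growth.

By Riemann--Roch, $h^0(S,M+mC)$ is unbounded as $m\to\infty$. So the part of
degree one of $\cO(X)$ has infinite dimension, while the part of degree zero is
$\C$. Hence $\cO(X)$ is not finitely generated.

\section{Affineness of 3-folds of nef growth}

Throughout this section $X$ is a smooth quasi-affine 3-fold, $Y$ is an adapted
completion, and $P=\sum p_iD_i$ is an effective nef divisor at infinity with
$\Supp L\subset\Supp P$. In particular $P$ is big. The main step is the
following, which makes no assumption on the growth of functions.

\begin{prop}\label{key}
Assume $b_3(X)=b_5(X)=0$ and $\Supp P\ne D$. Then there is a component $D_i$
with $p_i=0$ and $P^2\cdot D_i>0$.
\end{prop}

\dem By Poincar\'e duality, $H^1_c(X,\R)=H^3_c(X,\R)=0$. The long exact sequence
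of the pair $(Y,D)$ shows that $D$ is connected and that
\[
H^2(Y,\R)\longrightarrow H^2(D,\R)\qquad\mbox{is surjective.}\eqno(*)
\]
Write $D=D'\cup D''$, where $D''=\Supp P$ and $D'$ is the union of the
components with $p_i=0$. Both are non-empty, and $\Gamma=D'\cap D''$ is a
projective curve. Suppose that the proposition fails. As $P$ is nef, we then
have
\[
0=P^2\cdot D_i=\sum_{p_j>0}p_j\,(P\cdot D_j\cdot D_i)
\qquad\mbox{for all }D_i\subset D'.
\]
All terms are non-negative, so $P$ has degree zero on every irreducible
component of $\Gamma$. These degrees determine a class in $H^2(\Gamma,\R)$.
Hence $c_1(P)|_\Gamma=0$.

Consider the Mayer--Vietoris sequence
\[
H^2(D,\R)\to H^2(D',\R)\oplus H^2(D'',\R)\to H^2(\Gamma,\R).
\]
The pair $(c_1(P)|_{D'},0)$ maps to zero, so it comes from $H^2(D,\R)$. By $(*)$
there is $\Theta\in H^2(Y,\R)$ with
\[
\Theta|_{D'}=c_1(P)|_{D'},\qquad\Theta|_{D''}=0.
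\]
Fix a very ample divisor $H$ on $Y$. Since $P$ is nef,
\[
\Theta\cdot D_i\cdot H\ge0\qquad\mbox{for all }i.\eqno(**)
\]
As $D$ is connected, some $D_i\subset D'$ meets $D''$. For this component
$P|_{D_i}$ is effective and non-zero, so the inequality is strict. Thus
$\Theta\ne0$.

Since $\Supp L\subset D''$, lemma \ref{artin} applies. We may therefore write
$\Theta=\Theta_+-\Theta_-$, where $\Theta_\pm$ are effective divisors at
infinity without common components, whose supports are disjoint from $\Supp L$.

Suppose $\Theta_+\ne0$. On a general surface $T\in|H|$, the divisor
$\Theta_+|_T$ is effective, non-zero and orthogonal to $L|_T$, and
$(L|_T)^2>0$. The Hodge index theorem gives $\Theta_+^2\cdot H<0$. Hence
\[
\Theta\cdot\Theta_+\cdot H
=\Theta_+^2\cdot H-\Theta_-\cdot\Theta_+\cdot H<0,
\]
which contradicts $(**)$.

So $\Theta=-\Theta_-$ with $\Theta_-\ne0$. The support of $\Theta_-$ is not all
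of $D$, because it misses $\Supp L$. By connectedness, some $D_j$ meets this
support without being contained in it. Then $\Theta\cdot D_j\cdot H<0$, again
contradicting $(**)$. \qed

To turn positivity into functions we use two facts on the augmented base locus
$\mathbf B_+$.

\noindent(1) For a nef real divisor $P$, the closed set $\mathbf B_+(P)$ is the
union of the subvarieties $Z$ of positive dimension with $P^{\dim Z}\cdot Z=0$.
This is Nakamaye's theorem, extended to real divisors in \cite[cor. 5.6]{E2}.

\noindent(2) If $G$ is a rational divisor whose class is sufficiently close to
that of $P$, then the stable base locus of $G$ is contained in
$\mathbf B_+(P)$ (\cite[section 1]{E1}).

\begin{lemma}\label{pole}
If $P^2\cdot D_i>0$, then some $f\in\cO(X)$ has a pole along $D_i$.
\end{lemma}

\dem Since $P^3>0$ and $P^2\cdot D_i>0$, fact (1) gives
$D_i\not\subset\mathbf B_+(P)$. Choose a rational divisor at infinity
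$G=\sum g_jD_j$ close to $P$ with $g_i>0$. By (2), some $\cO_Y(mG)$ with $m>0$
has a section which does not vanish identically on $D_i$. This section is a
rational function $f$ with $\dv(f)+mG\ge0$ and $\ord_{D_i}f=-mg_i<0$. It is
regular on $X$, because $G$ is supported on $D$. \qed

\noindent{\bf Proof of theorem \ref{A}.} An affine variety has nef growth by
corollary \ref{fg}.

Conversely, let $P$ exhibit nef growth on an adapted completion. Then
$\Supp L\subset\Supp P$. If $\Supp P\ne D$, proposition \ref{key} and lemma
\ref{pole} produce a regular function with a pole outside $\Supp P$. This
contradicts the choice of $P$. So $\Supp P=D$, and $X$ is affine by lemma
\ref{full}. \qed

\section{Affineness of acyclic 3-folds}

The first lemma is well known (compare \cite{Fu}).

\begin{lemma}\label{qa}
Let $X$ be a smooth $\Q$-acyclic variety. Then $\cO(X)^*=\C^*$, every closed
subset of pure codimension one is the zero set of a regular function, and $X$ is
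quasi-affine.
\end{lemma}

\dem By the theorems of Nagata and Hironaka, $X$ is the complement of a divisor
$\bigcup D_i$ in a smooth complete variety $Y$. A non-constant unit $u$ has
non-zero order along some $D_i$. Then $du/u$ defines a non-zero class in
$H^1(X,\C)$, which is impossible.

The group $H^1(Y,\Q)$ injects into $H^1(X,\Q)=0$. So $H^1(Y,\cO_Y)=0$, and
$\Pic Y$ injects into $H^2(Y,\Z)$. Since $H^2(X,\Q)=0$, the classes of the $D_i$
span $H^2(Y,\Q)$. It follows that $\Pic X$ is torsion, which proves the second
assertion.

The complement of a non-empty affine open subset of $X$ is empty or of pure
codimension one. So $X$ is covered by affine open sets of the form $\{f\ne0\}$
with $f\in\cO(X)$. This means that $X$ is quasi-affine. \qed

\begin{definition}
A {\bf Zariski decomposition} of an effective integral divisor $G$ on $Y$, in
the sense of Cutkosky, Kawamata and Moriwaki, is an expression $G=P+N$ with $P$
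a nef and $N$ an effective real divisor, such that
$H^0(Y,\lfloor mP\rfloor)=H^0(Y,mG)$ for all $m\ge1$.
\end{definition}

For torus actions we need three classical results.

\noindent(3) If $\Gm$ acts on a $\Q$-acyclic variety, the fixed locus is
$\Q$-acyclic (\cite[ch. III]{Br}).

\noindent(4) Let $\Gm$ act on a smooth quasi-projective variety, and let $F$ be
a component of the fixed locus. The points $x$ for which $\lim_{t\to0}t\cdot x$
exists and lies in $F$ form a smooth locally closed subvariety. It is an affine
space bundle over $F$, and its codimension is the number of negative weights on
the normal bundle of $F$ (\cite{BB}, applied to an equivariant completion).

\noindent(5) The ring of invariant functions for a group acting on a normal
variety is finitely generated if its transcendence degree is at most two. Indeed
it is the ring of functions on a normal quasi-affine variety (\cite{Wi2}), and
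Zariski's finiteness theorem applies (\cite{Zar}, \cite[ch. V]{Nag}).

\medskip
\noindent{\bf Proof of theorem \ref{B}.} (a) This follows from lemma \ref{qa}
and theorem \ref{A}.

\medskip
(b) Let $G=P+N$ be a Zariski decomposition with $\Supp G=D$. The function $1$ is
a section of $G$, hence of $\lfloor P\rfloor$. So $0\le P\le G$, and $P$ is an
effective divisor at infinity. Every $f\in\cO(X)$ is a section of some $mG$, and
therefore satisfies $\dv(f)+mP\ge0$. Thus $X$ has nef growth, and (a) applies.

\medskip
(c) By (3), the fixed locus $F$ is non-empty, connected, smooth and
$\Q$-acyclic. So it is a point, a copy of $\A^1$, or a surface which is affine
by Fujita's theorem. After replacing $t$ by $t^{-1}$, we may assume that the
normal bundle of $F$ has at least as many positive as negative weights. There is
then at most one negative weight. Let $X^+$ be the subvariety attached to $F$ by
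(4).

Suppose first that there is no negative weight. Then $X^+$ is open in $X$,
affine and $\Q$-acyclic. By lemma \ref{qa}, its complement is the zero set of a
function $f\in\cO(X)$. This function is a unit on $X^+$, so it is constant by the
same lemma. Hence $X=X^+$ is affine.

Now suppose that there is one negative weight. Then $\dim F\le1$, and the
closure $E$ of $X^+$ is an invariant prime divisor. The action grades the ring
$A=\cO(X)=\bigoplus_{d\in\Z}A_d$. By lemma \ref{qa} there is $x\in A$ with
$\dv(x)=mE$ for some $m>0$. It is unique up to a scalar, and is therefore
homogeneous of some degree $e$. At $p\in F$, the initial form of $x$ is the
$m$-th power of a linear form on $T_pX/T_pX^+$. This line has non-zero weight,
so $e\ne0$.

Put $B=A[x^{-1}]=\cO(X\setminus E)$. By (5), the rings $A_0$ and $B_0$ are
finitely generated. For $b\in B_d$, the product of $b^{|e|}$ with a suitable
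integral power of $x$ lies in $B_0$. So $B$ is integral over $B_0[x^{\pm1}]$. Its
fraction field $\C(X)$ is then a finite extension of the fraction field of
$B_0[x^{\pm1}]$. By finiteness of integral closure, $B$ is finitely generated.

Choose a finitely generated graded subalgebra $R\subset A$ containing $A_0$,
such that $X$ is open in $V=\Spec R$. Let $\pi:V\to S=\Spec A_0$ be the quotient
map, and put $Z=V\setminus X$. The map $\pi$ sends closed invariant sets to
closed sets, and disjoint ones to disjoint ones. Each point of $F$ is a closed
orbit outside $Z$. So $\pi(Z)$ is closed and disjoint from $\pi(F)$.

The set $\pi(F)$ is closed as well. Indeed $F$ is either a point, or a copy of
$\A^1$ on which $\pi$ is non-constant and hence finite. Since $\pi(X^+)=\pi(F)$,
it follows that $\pi(E)=\pi(F)$.

The ideals of $\pi(Z)$ and $\pi(E)$ are thus comaximal in $A_0$. Choose
$g,h\in A_0$ with $g+h=1$, such that $g$ vanishes on $Z$ and $h$ vanishes on
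$E$. Then $A_g=R_g$ and $A_h=B_h$, and both rings are finitely generated. As $g$
and $h$ generate the unit ideal, $A$ is finitely generated. By corollary
\ref{fg}, $X$ has nef growth, and (a) completes the proof. \qed

\begin{thebibliography}{99}
\bibitem{AD} A. Asok, B. Doran: On unipotent quotients and some
$\A^1$-contractible smooth schemes, Int. Math. Res. Pap. (2007).
\bibitem{AO} A. Asok, P. A. {\O}stv{\ae}r: $\A^1$-homotopy theory and
contractible varieties: a survey, arXiv:1903.07851.
\bibitem{BB} A. Bia{\l}ynicki-Birula: Some theorems on actions of algebraic
groups, Ann. of Math. 98 (1973), 480--497.
\bibitem{Br} G. Bredon: Introduction to compact transformation groups, Academic
Press (1972).
\bibitem{DMO} A. Dubouloz, K. K. Madhavan Vijayalakshmi, P. A. {\O}stv{\ae}r:
Relative $\A^1$-contractibility of smooth schemes, arXiv:2605.07638.
\bibitem{E1} L. Ein, R. Lazarsfeld, M. Musta\c{t}\u{a}, M. Nakamaye, M. Popa:
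Asymptotic invariants of base loci, Ann. Inst. Fourier 56 (2006), 1701--1734.
\bibitem{E2} L. Ein, R. Lazarsfeld, M. Musta\c{t}\u{a}, M. Nakamaye, M. Popa:
Restricted volumes and base loci of linear series, Amer. J. Math. 131 (2009),
607--651.
\bibitem{Fu} T. Fujita: On the topology of non-complete algebraic surfaces,
J. Fac. Sci. Univ. Tokyo 29 (1982), 503--566.
\bibitem{Go} J. E. Goodman: Affine open subsets of algebraic varieties and ample
divisors, Ann. of Math. 89 (1969), 160--183.
\bibitem{Ha} R. Hartshorne: Ample subvarieties of algebraic varieties, Lecture
Notes in Math. 156, Springer (1970).
\bibitem{Nag} M. Nagata: Lectures on the fourteenth problem of Hilbert, Tata
Institute (1965).
\bibitem{Na} N. Nakayama: Zariski-decomposition and abundance, MSJ Memoirs 14
(2004).
\bibitem{Ne} A. Neeman: Steins, affines and Hilbert's fourteenth problem, Ann.
of Math. 127 (1988), 229--244.
\bibitem{RG} M. Raynaud, L. Gruson: Crit\`eres de platitude et de
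projectivit\'e, Invent. Math. 13 (1971), 1--89.
\bibitem{SGA} M. Artin, A. Grothendieck, J.-L. Verdier: SGA 4, tome 3, Lecture
Notes in Math. 305, Springer (1973).
\bibitem{Wi1} J. Winkelmann: On free holomorphic $\C$-actions on $\C^n$ and
homogeneous Stein manifolds, Math. Ann. 286 (1990), 593--612.
\bibitem{Wi2} J. Winkelmann: Invariant rings and quasiaffine quotients, Math. Z.
244 (2003), 163--174.
\bibitem{Za} M. Zaidenberg: On exotic algebraic structures on affine spaces,
arXiv:alg-geom/9506005.
\bibitem{Zar} O. Zariski: Interpr\'etations alg\'ebrico-g\'eom\'etriques du
quatorzi\`eme probl\`eme de Hilbert, Bull. Sci. Math. 78 (1954), 155--168.
\end{thebibliography}

\end{document}
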